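\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,esint}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Layered nearest neighbours for every density]{Consistency of layered nearest neighbours for every density, and a maximal inequality for rectangles of equal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The layered nearest neighbour estimate of a regression function on $\R^d$, $d\geq2$, is consistent whenever the design has a density. No continuity is required. The convergence holds in probability for integrable responses, and almost surely in $L^p$ for bounded ones. It also holds at almost every point if the density is locally in $L(\log\log L)^\beta$ with $\beta>2$. This last result rests on a new maximal inequality for averages over rectangles of equal volume.
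\end{abstract}

\maketitle

\section{Introduction}

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ be independent and identically distributed in $\R^d\times\R$, where $d\geq2$, and let $r(x):=\Exp(Y|X=x)$. Write $R(x,y)$ for the closed axis-parallel rectangle with opposite corners $x$ and $y$. One of the points $X_1,\ldots,X_n$, say $X_i$, is a \emph{layered nearest neighbour} of $x$ if $R(x,X_i)$ contains none of the others. Let $\mathcal L_n(x)$ be the set of such indices, and put
\begin{equation*}
  L_n(x):=\#\mathcal L_n(x),\qquad r_n(x):=\frac1{L_n(x)}\sum_{i\in\mathcal L_n(x)}Y_i .
\end{equation*}
Biau and Devroye \cite{BD} proved the consistency theorem
\begin{equation}\label{eq:BD}
  \Exp|r_n(X)-r(X)|^p\to0,\qquad 1\leq p<\infty,
\end{equation}
and its pointwise version, when $X$ has a density, $Y$ is bounded, and $r$ is \emph{almost everywhere continuous}. For an almost everywhere continuous density, they also showed that, at almost every point where it is positive,
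\begin{equation}\label{eq:count}
  \Exp L_n(x)\sim\ell_n:=\frac{2^d(\log n)^{d-1}}{(d-1)!};
\end{equation}
the uniform case goes back to Barndorff-Nielsen and Sobel \cite{BNS}. The estimate $r_n$ has no tuning parameter and is invariant under monotone changes of the coordinates. The associated classification rule appears in \cite[Problem 11.6]{DGL}, and Lin and Jeon \cite{LJ} observed that the layered nearest neighbours are the only observations that can vote in a fully grown random forest.

For ordinary nearest neighbours, Stone's theorem \cite{Stone} needs no continuity at all. Whether continuity can be dropped from \eqref{eq:BD} has, to our knowledge, remained open. The obstacle is that the rectangles $R(x,X_i)$ become arbitrarily thin. Such rectangles differentiate the integrals of functions in $L(\log L)^{d-1}$, by Jessen--Marcinkiewicz--Zygmund \cite{JMZ}, but not those of all integrable functions, by Saks \cite{Saks}.

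We answer this question by proving \eqref{eq:BD} for every density and every bounded $Y$, even with almost sure convergence of the integrated error. Neither of the two remaining hypotheses can be omitted. For every density and every integrable $Y$, we show that $r_n(X)\to r(X)$ and $L_n(X)/\ell_n\to1$ in probability. The point is that the estimate does not depend on any single rectangle, but on an \emph{average} over all shapes of volume about $1/n$.

For convergence at almost every $x$, we need a maximal inequality for these averages. We prove one in $L(\log\log L)^\beta$, $\beta>2$, a class which is independent of the dimension and much larger than $L\log L$. We have not been able to reach $L^1$ here. Thus our pointwise result, unlike the integrated ones, keeps a mild integrability assumption on the density.

Section~\ref{sec:max} contains the maximal inequality, and Section~\ref{sec:cons} the consistency theorem. Applications to classification and to random forests follow in Section~\ref{sec:appl}.

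One ingredient of the maximal inequality is an exponential estimate for a sum over incomparable rectangles. Estimates of this kind are familiar from the covering lemma of C\'ordoba and Fefferman \cite{CF}; see also Rey \cite{Rey} for recent work on such families. What matters below is that the estimate survives conditioning on any one of the rectangles. This lets us apply it at the upcrossing times of the individual averages.

\section{The maximal theorem for rectangles of equal volume}\label{sec:max}

For $a\in\N^d$, where $\N=\{0,1,\ldots\}$, let $|a|:=a_1+\dots+a_d$ and
\begin{equation*}
  B_a(x):=\prod_{i=1}^d[x_i-2^{-a_i},x_i+2^{-a_i}].
\end{equation*}
There are at most $(N+1)^{d-1}$ indices with $|a|=N$. We define
\begin{equation*}
  A_Ng(x):=\frac1{(N+1)^{d-1}}\sum_{|a|=N}\fint_{B_a(x)}|g|,\qquad A_*g:=\sup_{N\in\N}A_Ng,
\end{equation*}
and $D_Ng(x):=A_N(g-g(x))(x)$. Fix $\beta>2$, and set
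\begin{equation*}
  \Lambda(t):=\log\log(e^e+t),\qquad\Phi(t):=t\Lambda(t)^\beta .
\end{equation*}
Implied constants may always depend on $d$ and $\beta$.

\begin{theorem}\label{thm:max}
For all measurable $g$ and all $\lambda>0$,
\begin{equation}\label{eq:modular}
  |\{A_*g>\lambda\}|\lesssim\int_{\R^d}\Phi\Big(\frac{|g|}\lambda\Big).
\end{equation}
If $g\in L^1(\R^d)$, then $D_Ng\to0$ in $L^1(\R^d)$, and also almost everywhere in any open set on which $\Phi(|g|)$ is locally integrable.
\end{theorem}

Dominating $A_*$ by the strong maximal operator gives \eqref{eq:modular} only with $t\log^{d-1}(e+t)$ in place of $\Phi(t)$. The main step towards the theorem is the bound
\begin{equation}\label{eq:main}
  |\{A_*g>C_d\}|\lesssim(\log K)^2\|g\|_1\qquad\text{if }0\leq g\leq2^K,
\end{equation}
where $K\geq2$ is an integer and $C_d$ is a dimensional constant. We fix such a $g\in L^1$ until \eqref{eq:main} is proved.

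We pass to martingales by means of the three systems of intervals
\begin{equation*}
  \mathscr D^u:=\{2^{-j}([0,1)+m+(-1)^ju):j,m\in\Z\},\qquad u\in\{0,\tfrac13,\tfrac23\}.
\end{equation*}
It is well known that any interval $I$ lies in a member $J$ of one of them with $3|I|<|J|\leq6|I|$; see \cite[Lemma 2.5]{HLP}. Choose a system for each coordinate. Let $E^i_j$ be the averaging operator in the $i$th variable over its intervals of length $2^{3-j}$, and let $E_a:=E^1_{a_1}\cdots E^d_{a_d}$. Then $\fint_{B_a(x)}g\leq4^dE_ag(x)$ for at least one of the $3^d$ choices. We may therefore fix the choice, and prove \eqref{eq:main} for the supremum of
\begin{equation*}
  S_N:=(N+1)^{1-d}\sum_{|a|=N}E_ag .
\end{equation*}

The first lemma is a form of Doob's upcrossing inequality. Approximating a martingale by a process of bounded variation is also the idea behind Pisier and Xu's proof \cite{PX} of L\'epingle's inequality.

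\begin{lemma}\label{lem:BV}
Let $u_k:=E_{a(k)}g$, where $a(0)\leq a(1)\leq\cdots$ coordinatewise. There are functions $v_k=E_{a(k)}v_k\geq0$ such that, with $v_{-1}:=0$,
\begin{equation*}
  v_k\leq4u_k,\qquad u_k\leq1+2v_k,\qquad\sum_{k\geq0}\int(v_k-v_{k-1})_+\leq2K\|g\|_1 .
\end{equation*}
In particular, $\int(\sup_ku_k-1)_+\leq4K\|g\|_1$.
\end{lemma}

\begin{proof}
For $h\in\{1,2,4,\ldots,2^{K-1}\}$, put $\chi^h_{-1}:=0$. Let $\chi^h_k$ equal $1$ if $u_k>h$, equal $0$ if $u_k\leq h/2$, and equal $\chi^h_{k-1}$ otherwise. Define $v_k:=\sum_hh\chi^h_k$. Only terms with $h<2u_k$ are present, and all terms with $h<u_k$ are present. This gives the two pointwise bounds.

Let $U_n^h$ be the number of $k\leq n$ at which $\chi^h_k$ changes from $0$ to $1$. During each completed period with $\chi^h=1$, the martingale loses at least $h/2$. Hence
\begin{equation*}
  \sum_{k=1}^n\chi^h_{k-1}(u_k-u_{k-1})
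  \leq-\frac h2(U^h_n-\chi^h_n)+(u_n-h)\chi^h_n\leq u_n-\frac h2U^h_n .
\end{equation*}
The left side has integral zero, so $h\int U^h_n\leq2\|g\|_1$. Sum over the $K$ values of $h$.
\end{proof}

The heart of the matter is that averaging over the shapes reduces the loss $K$ to its logarithm.

\begin{lemma}\label{lem:block}
Let $M\geq1$ be an integer, and $T_N:=M^{1-d}\sum_{|a|=N}E_ag$. Then
\begin{equation*}
  \Big|\Big\{\max_{N<M}T_N>17\Big\}\Big|\lesssim\|g\|_1\log K .
\end{equation*}
\end{lemma}

\begin{proof}
Let $F_i$ be the mean of the $M^{d-1}$ functions $(\prod_{l\neq i}E^l_{b_l})g$ with $0\leq b_l<M$. With $\eta:=(2d\log K)^{-1}$, put
\begin{equation*}
  G:=\Big\{\max_i\sup_{j\geq0}E^i_jF_i\leq\eta\Big\}.
\end{equation*}
Since $\|F_i\|_1=\|g\|_1$, Doob's inequality in each variable gives $|G^c|\leq d\|g\|_1/\eta$. We claim that
\begin{equation}\label{eq:conditional}
  E_a\big(1_{G\cap\{T_N>1\}}\big)\leq\frac{2d}K\qquad\text{whenever }|a|=N<M.
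\end{equation}

If $|b|=|a|$, then $b_i\geq a_i$ for some $i$. Therefore
\begin{equation*}
  T_N\leq\sum_{i=1}^d\sum_{j\geq a_i}Z^i_j,\qquad Z^i_j:=M^{1-d}\sum_{|b|=N,\ b_i=j}E_bg .
\end{equation*}
Fix $i$, and let $z_j$ be $Z^i_j$ times the indicator of $\{\max_{0\leq k\leq j}E^i_kF_i\leq\eta\}$. Then $z_j=E^i_jz_j$, and $z_j=Z^i_j$ on $G$. An index with $|b|=N$ is determined by $(b_l)_{l\neq i}$, so $E^i_j\sum_{k\geq j}Z^i_k\leq E^i_jF_i$. It follows that
\begin{equation*}
  E^i_j\sum_{k\geq j}z_k\leq\eta\qquad\text{for all }j\geq0 .
\end{equation*}
We now use a classical argument, cf.\ \cite{Garsia}. Applying the last bound to the sums over $k_m,\ldots,k_1$ in turn, we get
\begin{equation*}
  E^i_j\Big(\sum_{k\geq j}z_k\Big)^m\leq m!\,E^i_j\sum_{j\leq k_1\leq\dots\leq k_m}z_{k_1}\cdots z_{k_m}\leq m!\,\eta^m .
\end{equation*}
Thus $E^i_j\exp(\frac1{2\eta}\sum_{k\geq j}z_k)\leq2$, and
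\begin{equation*}
  E^i_{a_i}\big(1_{G\cap\{\sum_{j\geq a_i}Z^i_j>1/d\}}\big)\leq2e^{-1/(2d\eta)}=\frac2K .
\end{equation*}
Applying the other factors of $E_a$ and summing over $i$ proves \eqref{eq:conditional}.

For each $a'\in\{0,\ldots,M-1\}^{d-1}$, use Lemma~\ref{lem:BV} with $a(k)=(a',k)$, and call the resulting functions $v_{(a',k)}$. Set
\begin{equation*}
  \xi_{(a',k)}:=(v_{(a',k)}-v_{(a',k-1)})_+,\qquad V_N:=M^{1-d}\sum_{|a|=N}v_a,\qquad V_{-1}:=0 .
\end{equation*}
Then $\xi_a=E_a\xi_a$, and for $0\leq N<M$ we have
\begin{equation*}
  V_N\leq4T_N,\qquad T_N\leq1+2V_N,\qquad V_N-V_{N-1}\leq M^{1-d}\sum_{|a|=N}\xi_a .
\end{equation*}
Suppose that $T_{N_1}(x)>17$ for some $N_1<M$, so that $V_{N_1}(x)>8$. Let $N_0\geq-1$ be the last index before $N_1$ with $V_{N_0}(x)\leq4$. For $N_0<N\leq N_1$ we have $T_N(x)>1$, and the increments of $V_N(x)$ over this range add up to more than $4$. Hence, by \eqref{eq:conditional} and Lemma~\ref{lem:BV},
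\begin{equation*}
\begin{split}
  4\Big|G\cap\Big\{\max_{N<M}T_N>17\Big\}\Big|
  &\leq M^{1-d}\sum_{|a|<M}\int\xi_a\,1_{G\cap\{T_{|a|}>1\}}\\
  &\leq\frac{2d}K\,M^{1-d}\sum_{|a|<M}\int\xi_a\leq4d\|g\|_1 .\qedhere
\end{split}
\end{equation*}
\end{proof}

To treat all $N$ at once, write $S_N=S_N'+S_N''$, where $S_N'$ collects the terms with $\min_ia_i+1\leq(N+1)/K$.

Let $\sigma$ be the normalized surface measure on $\Sigma:=\{\theta\in(0,1)^d:\sum_i\theta_i=1\}$. The simplices $\Sigma_a:=(a+\Sigma)/(N+1)$ with $|a|=N$ are disjoint subsets of $\Sigma$ of measure $(N+1)^{1-d}$. On $\Sigma_a$ we have $\lfloor(N+1)\theta\rfloor=a$ coordinatewise. If $a$ occurs in $S_N'$, then $\Sigma_a$ lies in $\Theta:=\{\theta\in\Sigma:\min_i\theta_i\leq1/K\}$. Consequently,
\begin{equation*}
  \sup_NS_N'\leq1+H,\qquad H:=\int_\Theta\Big(\sup_kE_{\lfloor(k+1)\theta\rfloor}g-1\Big)_+\ud\sigma(\theta).
\end{equation*}
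As $\sigma(\Theta)\lesssim1/K$, Lemma~\ref{lem:BV} gives $\|H\|_1\lesssim\|g\|_1$, which takes care of $S_N'$.

For $S_N''$, consider the maximal cubes of our product system on which the average of $g$ exceeds $1$. These averages are at most $2^d$. The union $\Omega$ of the cubes satisfies $|\Omega|\leq\|g\|_1$, and $g\leq1$ almost everywhere outside it. Let $\Omega_n$ be the union of those of side-length $2^{3-n}$. If $x\notin\Omega$, the rectangle over which $E_ag(x)$ is computed misses $\Omega_n$ for $n\leq\min_ia_i$. It contains every cube of $\Omega_n$ that it meets if $n\geq\max_ia_i$. Therefore
\begin{equation*}
  E_ag\leq2^d+E_a\Big(g\sum_{\min_ia_i<n<\max_ia_i}1_{\Omega_n}\Big)\qquad\text{on }\Omega^c .
\end{equation*}
If $M=2^s$ and $M/2<N+1\leq M$, this shows that on $\Omega^c$,
\begin{equation*}
  S_N''\leq2^d+2^{d-1}M^{1-d}\sum_{|a|=N}E_ag_s,\qquad g_s:=g\sum_{2^{s-1}/K<n<2^s}1_{\Omega_n}.
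\end{equation*}
Each $n$ occurs for $O(\log K)$ values of $s$. Lemma~\ref{lem:block}, applied to every $g_s$, now yields
\begin{equation*}
  \Big|\Omega^c\cap\Big\{\sup_NS_N''>19\cdot2^{d-1}\Big\}\Big|\lesssim\log K\sum_{s\geq0}\|g_s\|_1\lesssim(\log K)^2\|g\|_1,
\end{equation*}
and \eqref{eq:main} follows.

By homogeneity, every bounded integrable $g$ satisfies
\begin{equation*}
  |\{A_*g>\lambda\}|\lesssim\Lambda\Big(\frac{\|g\|_\infty}\lambda\Big)^2\frac{\|g\|_1}\lambda .
\end{equation*}
For a general $g$ and $m\in\N$, let $g^{(m)}$ be its restriction to $\{2^m\leq\Lambda(|g|)<2^{m+1}\}$, and let $\lambda_m:=c2^{-m(\beta-2)}$, with $c$ chosen so that $\sum_m\lambda_m=1$. Then $\Lambda(\|g^{(m)}\|_\infty/\lambda_m)\lesssim2^m$, whence
\begin{equation*}
  |\{A_*g>1\}|\leq\sum_m|\{A_*g^{(m)}>\lambda_m\}|\lesssim\sum_m2^{m\beta}\|g^{(m)}\|_1\leq\int\Phi(|g|).
\end{equation*}
Applied to $g/\lambda$, this is \eqref{eq:modular}.

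We come to the convergence statements. For fixed $j$, only $O(N^{d-2})$ indices with $|a|=N$ have $\min_ia_i\leq j$. So if $h$ is continuous and compactly supported, then $D_Nh\to0$ uniformly and in $L^1$. Since $\|D_Ng\|_1\leq2\|g\|_1$, convergence in $L^1$ extends to all $g\in L^1$. If $\int\Phi(|g|)<\infty$ and $\lambda>0$, we can make $\int\Phi(|g-h|/\lambda)$ arbitrarily small. Then \eqref{eq:modular} and
\begin{equation*}
  \limsup_{N\to\infty}D_Ng\leq A_*(g-h)+|g-h|
\end{equation*}
show that $D_Ng\to0$ almost everywhere.

To localize this, it is enough to check that $A_Nh\to0$ almost everywhere on a compact cube $Q$ when $h\in L^1$ vanishes in a neighbourhood of $Q$. For $x\in Q$, only indices with $\min_ia_i\leq j$ contribute, for some fixed $j$. Those with $|a|<M$ lie on $J\lesssim_jM^{d-2}$ lines parallel to the coordinate axes. Along each line, $\sup_a\fint_{B_a(x)}|h|$ has $L^{1,\infty}$ norm $O(\|h\|_1)$, by the one-dimensional maximal theorem. A sum of $J$ functions of $L^{1,\infty}$ norm at most one has norm $O(J\log(eJ))$, by the lemma of Stein and Weiss \cite{SW}. Hence
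\begin{equation*}
  \Big|Q\cap\Big\{\max_{M/2<N+1\leq M}A_Nh>\epsilon\Big\}\Big|\lesssim_j\frac{\log(eM)}{\epsilon M}\|h\|_1 .
\end{equation*}
This is summable over $M=2^s$, and the Borel--Cantelli lemma finishes the proof of Theorem~\ref{thm:max}.

\section{The consistency theorem for layered nearest neighbours}\label{sec:cons}

We return to the setting of the Introduction, and denote the law of $X$ by $\mu$. If $\mu$ has a density, the sample points are almost surely distinct. One that is closest to $x$ is then a layered nearest neighbour, so $r_n(x)$ is well defined.

\begin{theorem}\label{thm:cons}
Let $d\geq2$ and $1\leq p<\infty$. Suppose that $X$ has a density $f$ and that $\Exp|Y|<\infty$.
\begin{enumerate}
\item[(a)] We have $L_n(X)/\ell_n\to1$ and $r_n(X)\to r(X)$ in probability.
\item[(b)] If $Y$ is bounded, then $\int|r_n-r|^p\ud\mu\to0$ almost surely, and \eqref{eq:BD} holds.
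\item[(c)] If $Y$ is bounded and $\Phi(f)$ is locally integrable in an open set, then for $\mu$-almost every $x$ in this set,
\begin{equation*}
  \Exp\Big|\frac{L_n(x)}{\ell_n}-1\Big|\to0,\qquad\Exp|r_n(x)-r(x)|^p\to0 .
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sharp}
Some condition on $\mu$ is needed, as is well known: if $X$ is uniform on the diagonal of a cube, then $L_n(X)\leq2$, and the noise is never averaged out. The boundedness in (b) cannot be replaced by any weaker tail condition. In fact, \emph{every} unbounded distribution on $[0,\infty)$ with finite mean is the law of $Y$ in some pair $(X,Y)$ such that $X$ has a density and
\begin{equation*}
  \limsup_{n\to\infty}\Exp|r_n(X)-r(X)|=\infty .
\end{equation*}
\end{remark}

\begin{proof}[Proof of Remark~\ref{rem:sharp}]
Let $\one:=(1,\ldots,1)$ and $e_1:=(1,0,\ldots,0)$. In the cube $Q_k:=2k\one+[0,1]^d$, $k\geq1$, consider the segments
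\begin{equation*}
  I_k:=2k\one+\tfrac12e_1+[0,\tfrac15]\one,\qquad I_k':=2k\one+\tfrac12(\one-e_1)+[0,\tfrac15]\one .
\end{equation*}
Let $Y$ have the given law, and let $J$ be independent of $Y$ with $\prob(J=k)=2^{-k}$. Choose $X'$ uniformly on $I_J$ if $Y\leq4^J$, and uniformly on $I_J'$ otherwise. Put $X:=X'+\theta_JU$, where $U$ is independent of the rest and uniform on $[0,1]^d$. For any $\theta_k\in(0,\frac15]$, the variable $X$ has a density and lies in $Q_J$.

Fix a large $k$, and suppose for a moment that $\theta_k=0$. Consider the event that $X\in I_k$, that $I_k$ carries sample points on both sides of $X$, and that $I_k'$ carries at least two sample points. Its probability tends to $2^{-k}\prob(Y\leq4^k)$ as $n\to\infty$, so it exceeds $2^{-k-1}$ for some $n=n_k\geq k$. On this event, the two points adjacent to $X$ block the rest of $I_k$ and all the other cubes, whereas every sample point on $I_k'$ is a layered nearest neighbour. Thus $r_{n_k}(X)\geq4^k/2$.

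This conclusion depends only on the coordinatewise order of the points in $Q_k$, among which there are almost surely no ties. If $\theta_k>0$ is small enough, that order is unchanged outside an event of probability $2^{-k-2}$, whatever the other $\theta_j$ may be. Hence $\Exp r_{n_k}(X)\geq2^{k-3}$, while $\Exp r(X)=\Exp Y<\infty$.
\end{proof}

We begin the proof of Theorem~\ref{thm:cons} by applying an increasing diffeomorphism $\R\to(0,1)$ in each coordinate. This preserves the neighbour relation and all the hypotheses, so we may assume that $X\in Q_0:=(0,1)^d$. All functions are extended by zero outside $Q_0$. For $\delta>0$, let
\begin{equation*}
  G_\delta:=\big\{x\in Q_0:\ \delta\leq f(x)\leq\delta^{-1},\ \ \mu(R(x,y))\geq\delta|R(x,y)|\text{ for all }y\in Q_0\big\}.
\end{equation*}
Then $\mu(G_\delta)\uparrow1$ as $\delta\downarrow0$. Indeed, axis-parallel rectangles differentiate the integral of the bounded function $\min(f,1)$ almost everywhere \cite{JMZ}. So for $\mu$-almost every $x$, there is a $\rho\in(0,1)$ such that for all $y\in Q_0$,
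\begin{equation*}
  \mu(R(x,y))\geq\mu\big(R(x,x+\rho(y-x))\big)\geq\tfrac12\min(f(x),1)\rho^d|R(x,y)| .
\end{equation*}

We also need the elementary volume estimates
\begin{equation}\label{eq:volume}
\begin{split}
  \nu_x(t)&:=|\{y\in Q_0:|R(x,y)|\leq t\}|\lesssim t\log^{d-1}(e+1/t),\\
  \nu_x(t)&\sim\frac{2^d}{(d-1)!}\,t\log^{d-1}(1/t)\qquad(t\to0),
\end{split}
\end{equation}
the first of which is uniform in $x\in Q_0$. Both follow by splitting $Q_0$ into $2^d$ rectangles with a corner at $x$, since a product of $d$ independent uniform variables on $(0,1)$ has density $\log^{d-1}(1/t)/(d-1)!$.

Let $n\geq4$ and $t_a:=n2^{-|a|}$. All error terms will be expressed through
\begin{equation*}
  \mathcal E_ng(x):=\frac1{\ell_n}\sum_{a\in\N^d}\min(t_a,t_a^{-1})\fint_{B_a(x)}|g-g(x)|=\sum_{N=0}^\infty c_{n,N}D_Ng(x),
\end{equation*}
where $c_{n,N}:=\ell_n^{-1}(N+1)^{d-1}\min(n2^{-N},2^N/n)$. We have $\sum_Nc_{n,N}\lesssim1$, and $c_{n,N}\to0$ as $n\to\infty$ for each $N$. Therefore both convergence statements of Theorem~\ref{thm:max} hold with $\mathcal E_ng$ in place of $D_Ng$.

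For the next two lemmas, fix $x\in G_\delta$, and abbreviate
\begin{equation*}
  R_y:=R(x,y),\qquad w(y):=\exp(-\tfrac14\delta n|R_y|).
\end{equation*}
Integrals in $y$ and $z$ are over $Q_0$, and implied constants may depend on $\delta$.

\begin{lemma}\label{lem:integrals}
For $g\in L^1$, we have
\begin{gather*}
  n\int w(y)\ud y\lesssim\ell_n,\qquad n^3\iint|R_y\cap R_z|\,w(y)w(z)\ud y\ud z\lesssim\ell_n,\\
  n\int\Big(|g(y)-g(x)|+n\int_{R_y}|g-g(x)|\Big)w(y)\ud y\lesssim\ell_n\,\mathcal E_ng(x).
\end{gather*}
\end{lemma}

\begin{proof}
Up to a null set, $Q_0$ is partitioned by the sets
\begin{equation*}
  C_a:=\{y\in Q_0:2^{-a_i-1}<|y_i-x_i|\leq2^{-a_i}\text{ for all }i\},\qquad a\in\N^d .
\end{equation*}
For $y\in C_a$, we have $R_y\subset B_a(x)$ and $w(y)\leq e^{-\kappa t_a}$, where $\kappa:=2^{-d-2}\delta$. Moreover, $n|B_a(x)|=2^dt_a$. The first and third bounds now follow from $(t+t^2)e^{-\kappa t}\lesssim\min(t,t^{-1})$.

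If $y\in C_a$ and $z\in C_b$, then
\begin{equation*}
  n|R_y\cap R_z|\leq n2^{-\sum_i\max(a_i,b_i)}=(t_at_b)^{1/2}\,2^{-\sum_i|a_i-b_i|/2}.
\end{equation*}
By Young's convolution inequality, the double integral in the statement, with its factor $n^3$, is at most a constant times
\begin{equation*}
  \sum_{a,b}t_a^{3/2}e^{-\kappa t_a}\,t_b^{3/2}e^{-\kappa t_b}\,2^{-\sum_i|a_i-b_i|/2}\lesssim\sum_at_a^3e^{-2\kappa t_a}\lesssim\ell_n .\qedhere
\end{equation*}
\end{proof}

Let $\mathcal G\subset L^1$ be the countable family consisting of $f$, $fr$ and
\begin{equation*}
  \psi_m(y):=f(y)\,\Exp\big(|Y|1_{\{|Y|>m\}}\,\big|\,X=y\big),\qquad m\in\N .
\end{equation*}
Note that $\psi_m\to0$ almost everywhere.

\begin{lemma}\label{lem:point}
Suppose that $\psi_m(x)\to0$ as $m\to\infty$. Let $n\to\infty$ along a sequence on which $\mathcal E_ng(x)\to0$ for all $g\in\mathcal G$. Along this sequence, $\Exp|L_n(x)/\ell_n-1|\to0$, and $r_n(x)\to r(x)$ in probability.
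\end{lemma}

\begin{proof}
For any measurable $h\geq0$,
\begin{equation}\label{eq:first}
  \Exp\sum_{i\in\mathcal L_n(x)}h(X_i)=n\int h(y)f(y)(1-\mu(R_y))^{n-1}\ud y\leq n\int hfw .
\end{equation}
Put $\gamma:=f(x)\in[\delta,\delta^{-1}]$, and
\begin{equation*}
  \Delta(y):=\int_{R_y}|f-\gamma|,\qquad W:=\sum_{i\in\mathcal L_n(x)}\min\Big(1,\frac\gamma{f(X_i)}\Big)\leq L_n(x).
\end{equation*}
By \eqref{eq:first} and Lemma~\ref{lem:integrals}, $\Exp(L_n(x)-W)\leq n\int|f-\gamma|w=o(\ell_n)$. We compare the moments of $W$ with
\begin{equation*}
  I(s):=\gamma n\int e^{-s\gamma|R_y|}\ud y=\gamma n\int_0^\infty e^{-t}\nu_x\Big(\frac t{s\gamma}\Big)\ud t .
\end{equation*}
By \eqref{eq:volume} and dominated convergence, $I(n-1)\sim I(n-2)\sim\ell_n$.

In the formula
\begin{equation*}
  \Exp W=n\int\min(f(y),\gamma)(1-\mu(R_y))^{n-1}\ud y
\end{equation*}
we make three replacements. Changing $\min(f,\gamma)$ to $\gamma$ costs at most $n\int|f-\gamma|w$. Changing $(1-\mu(R_y))^{n-1}$ to $e^{-(n-1)\mu(R_y)}$ costs $O(1)$, since $|(1-t)^k-e^{-kt}|\leq1/k$ on $[0,1]$. Changing $\mu(R_y)$ to $\gamma|R_y|$ costs at most $\gamma n^2\int\Delta w$, by the mean value theorem, because both quantities are at least $\delta|R_y|$. Hence
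\begin{equation*}
  \Exp W=I(n-1)+o(\ell_n)\sim\ell_n .
\end{equation*}

Separating the diagonal terms in $W^2$, we find that
\begin{equation*}
  \Exp W^2\leq\Exp W+\gamma^2n^2\iint e^{-(n-2)\mu(R_y\cup R_z)}\ud y\ud z .
\end{equation*}
The measure $\mu(R_y\cup R_z)$ is at least $\frac\delta2(|R_y|+|R_z|)$, and it is also at least
\begin{equation*}
  \gamma|R_y|+\gamma|R_z|-\big(\Delta(y)+\Delta(z)+\gamma|R_y\cap R_z|\big).
\end{equation*}
Since $e^{-s}\leq e^{-t}+(t-s)_+e^{-s}$, the last integrand is therefore bounded by
\begin{equation*}
  e^{-(n-2)\gamma(|R_y|+|R_z|)}+n\big(\Delta(y)+\Delta(z)+\gamma|R_y\cap R_z|\big)w(y)w(z).
\end{equation*}
Lemma~\ref{lem:integrals} gives $\Exp W^2\leq I(n-2)^2+o(\ell_n^2)$. Thus $W/\ell_n\to1$ in $L^2(\prob)$, and the assertion about $L_n(x)$ follows.

For the second assertion, let $\epsilon_i'$ and $\epsilon_i''$ be obtained from $Y_i1_{\{|Y_i|\leq m\}}$ and $Y_i1_{\{|Y_i|>m\}}$ by subtracting their conditional expectations given $X_i$. Then
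\begin{equation*}
  L_n(x)(r_n(x)-r(x))=\sum_{i\in\mathcal L_n(x)}(r(X_i)-r(x))+\sum_{i\in\mathcal L_n(x)}\epsilon_i'+\sum_{i\in\mathcal L_n(x)}\epsilon_i''=:\mathrm{I}+\mathrm{II}+\mathrm{III}.
\end{equation*}
We have
\begin{equation*}
  f(y)|r(y)-r(x)|\leq|(fr)(y)-(fr)(x)|+|r(x)||f(y)-f(x)|,
\end{equation*}
so \eqref{eq:first} and Lemma~\ref{lem:integrals} show that $\Exp|\mathrm I|=o(\ell_n)$. Given $X_1,\ldots,X_n$, the $\epsilon_i'$ are independent and centred, with variance at most $m^2$. Hence $\Exp|\mathrm{II}|\leq m(\Exp L_n(x))^{1/2}=o(\ell_n)$. Finally,
\begin{equation*}
  \Exp|\mathrm{III}|\leq2n\int\psi_mw\lesssim\ell_n\big(\psi_m(x)+\mathcal E_n\psi_m(x)\big).
\end{equation*}
Letting first $n$ and then $m$ tend to infinity, we obtain $\Exp[L_n(x)|r_n(x)-r(x)|]=o(\ell_n)$. This suffices, because $L_n(x)/\ell_n\to1$ in probability.
\end{proof}

Part (c) of Theorem~\ref{thm:cons} is now immediate. If $Y$ is bounded, every $g\in\mathcal G$ is dominated by a multiple of $f$. By Theorem~\ref{thm:max}, $\mathcal E_ng\to0$ almost everywhere in the given open set. Lemma~\ref{lem:point} then applies along the full sequence, and $r_n$ is uniformly bounded.

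For (a), we only use that $\mathcal E_ng\to0$ in $L^1$. Any subsequence has a further subsequence on which $\mathcal E_ng\to0$ almost everywhere for all $g\in\mathcal G$. On it, the conclusion of Lemma~\ref{lem:point} holds at $\mu$-almost every $x$. Since $X$ is independent of the sample, dominated convergence gives (a) along this subsequence, and hence along the full sequence.

In (b), we may assume that $|Y|\leq1$ and $p=1$; the convergence \eqref{eq:BD} follows from (a). Let $\tau_n:=(\log n)^2/n$. Define $\tilde r_n(x)$ as the average of the $Y_i$ over those $i\in\mathcal L_n(x)$ with $|R(x,X_i)|\leq\tau_n$, and as zero if there are none. For $x\in G_\delta$,
\begin{equation*}
  \prob(\tilde r_n(x)\neq r_n(x))\leq ne^{-(n-1)\delta\tau_n},
\end{equation*}
which is summable. So $\int_{G_\delta}|\tilde r_n-r_n|\ud\mu\to0$ both almost surely and in mean. In particular,
\begin{equation*}
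  Z_n:=\int_{G_\delta}|\tilde r_n-r|\ud\mu\qquad\text{satisfies}\qquad\Exp Z_n\to0 .
\end{equation*}

If $z\in R(x,y)$, then $|R(x,z)|\leq|R(x,y)|$. Thus $\tilde r_n(x)$ is determined by the observations with $|R(x,X_i)|\leq\tau_n$. By \eqref{eq:volume}, the symmetry of $R$, and the bound $f\leq\delta^{-1}$ on $G_\delta$, replacing one observation changes $Z_n$ by at most
\begin{equation*}
  b_n:=C\delta^{-1}(\log n)^{d+1}/n .
\end{equation*}
McDiarmid's inequality \cite{McD} then states that
\begin{equation*}
  \prob(Z_n-\Exp Z_n>\epsilon)\leq\exp\Big(-\frac{2\epsilon^2}{nb_n^2}\Big),
\end{equation*}
which is again summable. Hence $Z_n\to0$ almost surely, and so
\begin{equation*}
  \limsup_{n\to\infty}\int|r_n-r|\ud\mu\leq2\mu(G_\delta^c)\qquad\text{almost surely}.
\end{equation*}
Taking $\delta=1/k$ and letting $k\to\infty$, we obtain (b), and Theorem~\ref{thm:cons} is proved.

\section{Consequences for classification and random forests}\label{sec:appl}

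We record two results in which Theorem~\ref{thm:cons} removes the earlier regularity assumptions. For the first, let $Y\in\{0,1\}$, let $\mathcal D_n$ denote the sample, and let $L^*:=\Exp\min(r(X),1-r(X))$ be the Bayes risk. The link with regression is a standard inequality:

\begin{proposition}[\cite{DGL}, Theorem 2.2]\label{prop:plug}
For any measurable $h:\R^d\to[0,1]$,
\begin{equation*}
  0\leq\prob(1_{\{h(X)>1/2\}}\neq Y)-L^*\leq2\int|h-r|\ud\mu .
\end{equation*}
\end{proposition}

\begin{corollary}
If $d\geq2$ and $X$ has a density, then the majority vote among the layered nearest neighbours is strongly consistent:
\begin{equation*}
  \prob\big(1_{\{r_n(X)>1/2\}}\neq Y\,\big|\,\mathcal D_n\big)\to L^*\qquad\text{almost surely}.
\end{equation*}
\end{corollary}

\begin{proof}
Use Proposition~\ref{prop:plug} with $h=r_n$, conditionally on $\mathcal D_n$, and then Theorem~\ref{thm:cons}(b).
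\end{proof}

Next, consider a forest of trees with axis-parallel cuts which do not depend on the responses, and with exactly one observation in each leaf. As noted in \cite{LJ}, its prediction has the form
\begin{equation}\label{eq:forest}
  \hat r_n(x)=\sum_{i\in\mathcal L_n(x)}W_{ni}(x)Y_i,\qquad\sum_{i\in\mathcal L_n(x)}W_{ni}(x)=1,
\end{equation}
with weights that depend only on $x,X_1,\ldots,X_n$ and an independent randomization. A lower bound of order $(\log n)^{1-d}$ for its risk was proved by Lin and Jeon \cite{LJ} for densities on a cube that are bounded above and below, and by Biau and Devroye \cite{BD} for almost everywhere continuous densities. We can now see that no density escapes this bound.

\begin{corollary}
Let $d\geq2$, and let $X$ have a density. Suppose that $\Exp Y^2<\infty$ and $\operatorname{Var}(Y|X)\geq\sigma^2$ almost surely. Then every estimate of the form \eqref{eq:forest} satisfies
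\begin{equation*}
  \liminf_{n\to\infty}\,(\log n)^{d-1}\,\Exp|\hat r_n(X)-r(X)|^2\geq\frac{(d-1)!}{2^d}\,\sigma^2 .
\end{equation*}
\end{corollary}

\begin{proof}
Given $X,X_1,\ldots,X_n$ and the randomization, the variance of $\hat r_n(X)$ is at least $\sigma^2\sum_iW_{ni}(X)^2\geq\sigma^2/L_n(X)$. By Theorem~\ref{thm:cons}(a) and Fatou's lemma, $\liminf_n\Exp[\ell_n/L_n(X)]\geq1$.
\end{proof}

\end{document}
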